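\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\bibpunct{(}{)}{;}{a}{,}{,}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\overline{\Phi}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Power-Enhanced Mean Tests without Asymptotic Independence: Sharp Dependence Bounds under Arbitrary Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
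Power-enhanced tests for high-dimensional means combine the $p$-values of a maximum-type test and a quadratic-type test. Their calibration rests on asymptotic independence, which has been proved under weak correlation and can fail otherwise. We determine how dependent the two tests can be when the covariance matrix is unrestricted. For every pair of levels we obtain the exact largest limiting probability that both tests reject. At a common level $\alpha$ it is asymptotic to $\alpha\log\log(1/\alpha)/\{4\sqrt{\pi\log(1/\alpha)}\}$, so the tests are always independent in the tail. Consequently, the Cauchy and harmonic mean combinations have limiting size at most $\alpha\{1+o(1)\}$ as $\alpha\to0$, uniformly over all covariance matrices. The worst-case size of Fisher's combination has exact order $\sqrt{\alpha}\,\{\log(1/\alpha)\}^{-3/4}$. These results hold for non-Gaussian compositional data in nearly exponential dimension. In the Gaussian model the same upper bounds hold with any noise-stable test in place of the quadratic one, including every polynomial test of degree $o(\sqrt{\log p})$.
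\end{abstract}

\section{Introduction}\label{sec:intro}

Comparing two high-dimensional mean vectors is a basic step in microbiome studies, where the observations are compositions and the taxa may be strongly correlated. Maximum-type tests \citep{cai2014,cao2018} detect a few large differences, and quadratic-type tests \citep{chen2010} detect many small ones. Since the form of the signal is unknown, it has become standard to run both and combine their $p$-values.

The combination is usually justified by showing that the two statistics are asymptotically independent. Such theorems were given by \citet{xu2016}, \citet{he2021} and \citet{feng2024}, among many others, and \citet{shi2026} recently formulated a general principle for them. For compositional data, \citet{li2024} proved asymptotic independence under mild moment conditions and deduced the validity of the Fisher and Cauchy combinations. Their theorem requires the top eigenvalue of the covariance matrix to be small and each coordinate to have few appreciable correlations. These conditions are hard to check from data.

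One may hope that the Cauchy combination does not need them, because it is known to be robust to dependence at small levels. The theorem of \citet{liu2020} behind this reputation assumes pairwise bivariate normal statistics, and a maximum and a quadratic form are not of this kind. Later results for heavy-tailed combinations \citep{gui2023,yang2026} take a pairwise tail condition as a hypothesis. \citet[Remark 4]{li2024} single out the condition that is needed: the probability that both $p$-values are below $\alpha$ should be $o(\alpha)$. They obtain it from asymptotic independence. Some such condition is necessary, since under arbitrary dependence the harmonic mean of two $p$-values must be doubled to be valid \citep{vovk2020}.

We show that this tail condition holds for every covariance matrix, and we find the best possible form of it. Let $p_M$ be the usual Gumbel-calibrated $p$-value of the maximum-type test and $p_Q$ the $p$-value of the quadratic-type test. As the dimension grows, the largest possible limit of $P(p_M\le\alpha,\ p_Q\le\beta)$ is
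\begin{equation}\label{eq:J}
J(\alpha,\beta)=\max_{v\ge0}\int_{z_\beta}^\infty\Bigl\{1-(1-\alpha)^{\exp(vz-v^2/2)}\Bigr\}\varphi(z)\,dz,
\qquad 0<\alpha,\beta<1 .
\end{equation}
Here $\varphi$ is the standard normal density and $z_\beta$ its upper $\beta$-quantile. The choice $v=0$ gives $\alpha\beta$, the value under independence. The bound separates the two combinations in common use: Cauchy's is valid to first order for every covariance matrix, while Fisher's can reject with probability $\alpha^{1/2+o(1)}$. In the Gaussian model the upper bounds use only one property of the second test, namely that it is insensitive to a small amount of added noise.

The proof resamples a small fraction of the Gaussian noise. Given the remaining part, the second test is essentially fixed, and the chance that the maximum is large is at most that for a Poisson process with a random intensity $\Lambda$ of mean at most one. This alone would allow the two tests to coincide in the tail. We show in addition that $\log\Lambda$ is distributed as a convex function of a normal variable. That constraint makes the lognormal law extremal and leads to \eqref{eq:J}.

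Several ingredients come from earlier work. Lognormal intensities arise for weakly correlated Gaussian maxima in \citet{mittal1975}. Small Gaussian perturbations were used to identify the extremal process of the planar free field by \citet{biskup2016}. That log-convex functions of a Gaussian vector beat Markov's inequality is due to \citet{eldan2018} and \citet{lehec2016}, in their solution of the Gaussian version of Talagrand's convolution conjecture. We use the sharp form that \citet{gozlan2017} derived from Ehrhard's inequality and that they also attribute to van Handel.

Two recent papers are close in aim. \citet{shu2026} calibrate a maximum jointly with U-statistics by a multiplier bootstrap under strong dependence. Their method estimates the dependence, whereas we bound it, and so our results apply to the closed-form tests already in use. \citet{ota2026} studies the fixed-level size of the Cauchy combination of many equicorrelated normal $p$-values.

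Section \ref{sec:method} describes the tests. Section \ref{sec:theory} states the dependence bounds and their consequences for size. Section \ref{sec:example} constructs covariance matrices that attain them, and Section \ref{sec:disc} discusses limitations. All proofs are in the Appendix.

\section{Methodology}\label{sec:method}

\subsection{Mean Tests for High-Dimensional Compositional Data}

We observe two independent samples of compositions with $p$ positive parts. The centered log-ratio transformation \citep{aitchison1982} maps a composition $\xi$ to $G\log\xi$, where $G=I_p-p^{-1}1_p1_p^\top$. Denote the transformed samples by $X_1,\dots,X_{n_1}$ and $Y_1,\dots,Y_{n_2}$, and let $n=n_1+n_2$. Each sample is i.i.d., and the two have a common covariance matrix $\Sigma$, which is singular. The null hypothesis is $\E X_1=\E Y_1$. Every probability below is computed under it.

The maximum-type statistic of \citet{cao2018} is
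\[
M=\frac{n_1n_2}{n}\max_{j\le p}\frac{(\overline X_j-\overline Y_j)^2}{\widehat\gamma_j},
\qquad
\widehat\gamma_j=\frac1n\Bigl\{\sum_{i}(X_{ij}-\overline X_j)^2+\sum_{i}(Y_{ij}-\overline Y_j)^2\Bigr\},
\]
and its $p$-value is
\begin{equation}\label{eq:pM}
p_M=1-\exp\bigl[-\pi^{-1/2}\exp\{-(M-2\log p+\log\log p)/2\}\bigr].
\end{equation}
The quadratic-type statistic of \citet{chen2010} is
\[
T=\frac{\sum_{i\ne k}X_i^\top X_k}{n_1(n_1-1)}+\frac{\sum_{i\ne k}Y_i^\top Y_k}{n_2(n_2-1)}-\frac{2\sum_{i,k}X_i^\top Y_k}{n_1n_2}.
\]
We write $\sigma_n^2$ for its null variance and $p_Q$ for a $p$-value based on it. The usual choice is $p_Q=\Pb(T/\widehat\sigma_n)$, where $\Pb=1-\Phi$ is the standard normal tail and $\widehat\sigma_n$ estimates $\sigma_n$.

\subsection{The Power-Enhanced Tests}

Let $p_T$ be the $p$-value of a second test, for example $p_T=p_Q$. Fix weights $w_1,w_2>0$ with $w_1+w_2=1$. At nominal level $\alpha$ we consider the following rejection rules:
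\begin{align*}
\text{Fisher:}\qquad& -2(\log p_M+\log p_T)\ \ge\ \text{the upper $\alpha$-quantile of }\chi^2_4,\\
\text{Cauchy:}\qquad& w_1\cot(\pi p_M)+w_2\cot(\pi p_T)\ \ge\ \cot(\pi\alpha),\\
\text{harmonic mean:}\qquad& w_1/p_M+w_2/p_T\ \ge\ 1/\alpha .
\end{align*}
The first two are the tests of \citet{li2024}. The third is the harmonic mean $p$-value of \citet{wilson2019}, used without correction.

\section{Theoretical Properties}\label{sec:theory}

We work in two settings. The first is a Gaussian model with a general second test. The second is the two-sample problem of Section \ref{sec:method}. All objects in either setting may change along a sequence in which $p\to\infty$.

\medskip\noindent\textbf{Setting A.}
Let $\zeta$ be a standard Gaussian vector in $\R^d$ and let $\theta_1,\dots,\theta_p$ be arbitrary unit vectors. Put $M=\max_j\ip{\theta_j}{\zeta}^2$ and define $p_M$ by \eqref{eq:pM}. Thus $M$ is the largest square of $p$ standard normal variables with an arbitrary correlation matrix. The second $p$-value is $p_T=h(\zeta)$ for a Borel function $h:\R^d\to[0,1]$ satisfying the following assumption.

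\begin{assumption}[Noise stability]\label{as:stable}
There is a sequence $\varepsilon\to0$ with $\varepsilon\log p\to\infty$ such that, for independent standard Gaussian vectors $\zeta'$ and $\zeta''$,
\[
h\bigl(\sqrt{1-\varepsilon}\,\zeta'+\sqrt\varepsilon\,\zeta''\bigr)-h(\zeta')\to0\quad\text{in probability.}
\]
\end{assumption}

\begin{remark}\label{rem:kane}
Assumption \ref{as:stable} holds for every monotone function $h$ of a polynomial of degree $D=o(\sqrt{\log p})$, whatever its coefficients. Indeed, by \citet{kane2011}, the perturbation carries a polynomial of degree $D$ across a given threshold with probability at most $D\arcsin(\sqrt\varepsilon)/\pi$. Integrating over the level sets of $h$ gives the same bound for the expected change in $h$, and one may take $\varepsilon=1/(D\sqrt{\log p})$. This covers quadratic forms and sum-of-powers U-statistics. Continuous combinations of finitely many stable $p$-values are again stable.

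More generally, by an inequality of \citet{ledoux1994}, it suffices that the sets $\{h\le s\}$ have smooth boundaries with Gaussian surface area $o(\sqrt{\log p})$, uniformly in $s$. The order $\sqrt{\log p}$ cannot be allowed. It is the surface area of the maximum-type test itself for independent coordinates, and $p_T=p_M$ violates Theorem \ref{thm:joint} below.
\end{remark}

\noindent\textbf{Setting B.}
Let $p_M$ and $p_T=p_Q$ be as in Section \ref{sec:method}. Write $W_1,\dots,W_n$ for the pooled transformed observations minus their common mean. We make two assumptions.

\begin{assumption}\label{as:moment}
We have $n_1/n\to c_0\in(0,1)$ and $\Sigma_{jj}>0$ for all $j$. Moreover:
\begin{itemize}
\item[(i)] for a constant $K$, $\{\E\ip{a}{W_i}^4\}^{1/4}\le K(a^\top\Sigma a)^{1/2}$ for all $a\in\R^p$ and all $i$;
\item[(ii)] $\E\max_j|W_{ij}/\Sigma_{jj}^{1/2}|^3\le b_n^3(\log p)^{3/2}$ for all $i$, where $b_n\ge1$ and $b_n^6(\log p)^{10}=o(n)$.
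\end{itemize}
\end{assumption}

\begin{assumption}\label{as:pQ}
There are equicontinuous functions $h_n:\R\to[0,1]$ such that $p_Q-h_n(T/\sigma_n)\to0$ in probability.
\end{assumption}

\begin{remark}\label{rem:pQ}
Assumption \ref{as:moment} is the moment condition of \citet{li2024}, stated for the standardized log-ratios. We have dropped their conditions on eigenvalues and correlations. Assumption \ref{as:pQ} holds for $p_Q=\Pb(T/\widehat\sigma_n)$ whenever $\widehat\sigma_n/\sigma_n\to1$ in probability. This $p$-value is asymptotically uniform if $\|\Sigma\|_{\rm op}=o(\|\Sigma\|_F)$; see the end of Appendix \ref{app:data}. When $\Sigma$ has dominant eigenvalues, $p_Q$ should be computed from a weighted chi-square law, as the randomization test of \citet{wang2022} does implicitly. The tail functions of such laws, standardized to unit variance, are equicontinuous by \citet{carbery2001}.
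\end{remark}

To describe the possible limits we need a class of random intensities. Throughout, $Z$ is a standard normal variable.

\begin{definition}
We write $\Lambda\in\cL$ if $\E\Lambda\le1$ and either $\Lambda=0$ almost surely or $\Lambda$ is distributed as $e^{f(Z)}$ for a nondecreasing convex function $f:\R\to\R$.
\end{definition}

The main example is the lognormal variable $\Lambda_v=\exp(vZ-v^2/2)$ with $v\ge0$.

\begin{theorem}[Joint Null Limits]\label{thm:main}
In Setting A or Setting B, let $(U_M,U_T)$ be any weak limit point of $(p_M,p_T)$. Then there is $\Lambda\in\cL$, jointly distributed with $U_T$, such that for every $a\in[0,1)$,
\begin{equation}\label{eq:dom}
P(U_M\le a\mid U_T)\ \le\ \E\{1-(1-a)^{\Lambda}\mid U_T\}\qquad\text{almost surely.}
\end{equation}
\end{theorem}

Asymptotic independence with a uniform $U_M$ is the case of equality in \eqref{eq:dom} with $\Lambda=1$. In general the second test may carry information about $\Lambda$. Membership in $\cL$ limits how concentrated $\Lambda$ can be on a rare event, and hence how much that information is worth.

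From now on we suppose that the second test is valid on its own:
\begin{equation}\label{eq:valid}
\limsup P(p_T\le s)\le s\qquad\text{for all } s\in(0,1).
\end{equation}
By a \emph{Gaussian compositional model} we mean an instance of Setting B with Gaussian log-ratios, $\|\Sigma\|_{\rm op}=o(\|\Sigma\|_F)$, and $p_Q=\Pb(T/\widehat\sigma_n)$ for a ratio-consistent $\widehat\sigma_n$. Such a model satisfies \eqref{eq:valid}.

\begin{theorem}[Sharp Dependence Bound]\label{thm:joint}
In Setting A or Setting B, under \eqref{eq:valid},
\[
\limsup P(p_M\le\alpha,\ p_T\le\beta)\le J(\alpha,\beta)\qquad\text{for all }\alpha,\beta\in(0,1).
\]
For each $\alpha$ and $\beta$ there is a Gaussian compositional model in which this probability converges to $J(\alpha,\beta)$. Furthermore,
\begin{equation}\label{eq:Jasym}
J(\alpha,\alpha)=\{1+o(1)\}\,\alpha\,\frac{\log\log(1/\alpha)}{4\sqrt{\pi\log(1/\alpha)}}\qquad\text{as }\alpha\to0 .
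\end{equation}
\end{theorem}

For two arbitrary valid $p$-values the best bound is $\min(\alpha,\beta)$. Theorem \ref{thm:joint} replaces it by $J(\alpha,\beta)$, and \eqref{eq:Jasym} is the tail condition discussed in Section \ref{sec:intro}, now free of any assumption on $\Sigma$. We turn to the combined tests.

\begin{theorem}[Asymptotic Size]\label{thm:size}
There are absolute constants $0<c<C<\infty$ with the following property. Consider Setting A or Setting B under \eqref{eq:valid}. Let $0<\alpha\le1/4$ and $L=\log(1/\alpha)$.
\begin{itemize}
\item[(i)] For the Cauchy and harmonic mean combinations, with any weights,
\[
\limsup P(\text{reject})\le\alpha\,(1+CL^{-1/4}).
\]
\item[(ii)] For Fisher's combination,
\[
\limsup P(\text{reject})\le C\sqrt\alpha\,L^{-3/4},
\]
and there is a Gaussian compositional model in which $\liminf P(\text{reject})\ge c\sqrt\alpha\,L^{-3/4}$.
\end{itemize}
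\end{theorem}

Under independence the Cauchy combination has size exactly $\alpha$. Part (i) therefore shows that its worst-case size is $\alpha\{1+o(1)\}$. By part (ii), the worst-case ratio of Fisher's size to its nominal level diverges polynomially in $1/\alpha$.

\begin{remark}[Power]
The harmonic mean test rejects whenever $p_M\le w_1\alpha$ or $p_T\le w_2\alpha$. It is thus consistent against every alternative that either component detects at these levels. The Cauchy test lacks this deterministic guarantee: under strong correlation $p_M$ can be very close to one, and then $\cot(\pi p_M)$ is large and negative. When nothing is known about $\Sigma$, the harmonic mean is the safer of the three rules.
\end{remark}

\section{Least Favorable Covariance Matrices}\label{sec:example}

The lower bounds in Theorems \ref{thm:joint} and \ref{thm:size} come from a model with about $(\log p)^2$ factors of equal strength. Let $\cE$ be a standard exponential variable independent of $Z$.

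\begin{proposition}\label{prop:example}
Fix $v\ge0$ and a relatively open set $O\subset[0,1]^2$. There is a Gaussian compositional model, with all variances tending to one and all correlations tending to zero uniformly, in which
\[
\liminf P\{(p_M,p_Q)\in O\}\ \ge\ P\bigl\{\bigl(1-e^{-\cE/\Lambda_v},\ \Pb(Z)\bigr)\in O\bigr\}.
\]
For $v>0$ the covariance matrix has rank $r\sim2(\log p)^2/v^2$.
\end{proposition}

In this model the quadratic-type statistic measures the length of the factor vector and is asymptotically normal. A fluctuation of one standard deviation in that length multiplies the expected number of large coordinates by $e^v$. The usual condition for normality of the quadratic-type statistic holds and every pairwise correlation is small, so neither check protects Fisher's combination.

\section{Conclusion}\label{sec:disc}

Asymptotic independence is not needed to justify a heavy-tailed combination of a maximum-type test with a quadratic-type test at small levels. Whatever the covariance matrix, their joint rejection probability is asymptotically at most $J(\alpha,\beta)$, and this cannot be improved. The same is true in the Gaussian model for any noise-stable second test. Fisher's combination does need a restriction on the covariance.

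The results have three limitations. The dimension tends to infinity at a fixed level, and the error terms in our proof decay only logarithmically in $p$. The maximum must be calibrated by \eqref{eq:pM} or by an asymptotically equivalent rule; if it is calibrated by its exact null law, the two $p$-values can coincide when $\Sigma$ has rank one. Finally, Theorem \ref{thm:size}(i) is a first-order statement. It does not give size at most $\alpha$ at a fixed level, and we do not claim that the exponent $1/4$ is optimal.

\appendix
\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main} in Setting A}\label{app:gauss}

Append the vectors $-\theta_j$ to the list, so that there are $N=2p$ unit vectors and $\sqrt M=\max_{j\le N}\ip{\theta_j}{\zeta}$. Define $x_\lambda$ by $N\Pb(x_\lambda)=\lambda$, and put $u=x_1$ and $B=N\Pb(\sqrt M)$. Mills' ratio gives the following facts for fixed $\lambda>0$ and $t\in\R$:
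\begin{equation}\label{eq:mills}
x_\lambda^2\sim2\log p,\qquad N\Pb(u+t/u)\to e^{-t},\qquad \sup_{M\ge0}|p_M-(1-e^{-B})|\to0 .
\end{equation}

Write $\zeta=\sqrt{1-\varepsilon}\,\zeta'+\sqrt\varepsilon\,\zeta''$ with $\varepsilon$ as in Assumption \ref{as:stable}. Define the following functions of $\zeta'$:
\[
a_{j,\lambda}=\frac{x_\lambda-\sqrt{1-\varepsilon}\ip{\theta_j}{\zeta'}}{\sqrt\varepsilon},\qquad
q_{j,\lambda}=\Pb(a_{j,\lambda}),\qquad
S_\lambda=\sum_{j\le N}q_{j,\lambda},
\]
\[
F_\lambda=P(B\ge\lambda\mid\zeta'),\qquad \widetilde F_\lambda=\prod_{j\le N}(1-q_{j,\lambda}).
\]
Since $q_{j,\lambda}=P(\ip{\theta_j}{\zeta}>x_\lambda\mid\zeta')$, we have $\E S_\lambda=\lambda$.

\begin{lemma}\label{lem:three}
Suppose $\varepsilon\le1/2$ and $\min(x_\lambda,u)\ge1$. For arbitrary unit vectors $\theta_j$,
\begin{itemize}
\item[(a)] $\E(\widetilde F_\lambda-F_\lambda)_+\le3\varepsilon\lambda^2$;
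\item[(b)] $\E\sum_jq_{j,\lambda}^2\le\lambda\exp(-\varepsilon x_\lambda^2/4)$;
\item[(c)] $\E|S_\lambda/\lambda-S_1|\le|\log\lambda|/\{\sqrt\varepsilon\min(x_\lambda,u)\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $x=x_\lambda$, $a_j=a_{j,\lambda}$ and $r_{ij}=\ip{\theta_i}{\theta_j}$. Let $\varphi_2(\cdot,\cdot\,;r)$ be the standard bivariate normal density with correlation $r$.

(a) Given $\zeta'$, both $F_\lambda$ and $\widetilde F_\lambda$ are probabilities that a centered Gaussian vector lies below $(a_j)$. The correlation matrices are $(r_{ij})$ and $I_N$, respectively. By the identity of \citet{plackett1954}, the derivative of such a probability in the $(i,j)$ correlation $r$ lies between $0$ and $\varphi_2(a_i,a_j;r)$. Interpolating linearly between the two matrices gives
\[
\widetilde F_\lambda-F_\lambda\le\sum_{i<j:\ r_{ij}<0}|r_{ij}|\int_0^1\varphi_2(a_i,a_j;sr_{ij})\,ds .
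\]
Now $\varepsilon^{-1}\varphi_2(a_i,a_j;sr_{ij})$ is the conditional density at $(x,x)$, given $\zeta'$, of a standard normal pair with correlation $(1-\varepsilon+\varepsilon s)r_{ij}$. Hence
\[
\E\varphi_2(a_i,a_j;sr_{ij})=\varepsilon\,\varphi_2(x,x;-k),\qquad k=(1-\varepsilon+\varepsilon s)|r_{ij}|\ge|r_{ij}|/2 .
\]
Using $(1-k^2)^{-1/2}\le\exp[k/\{2(1-k)\}]$ and $x\ge1$,
\[
\varphi_2(x,x;-k)=\frac{\varphi(x)^2}{\sqrt{1-k^2}}\exp\Bigl(-\frac{x^2k}{1-k}\Bigr)\le\varphi(x)^2\exp(-x^2|r_{ij}|/4).
\]
Also $|r|e^{-x^2|r|/4}\le4/(ex^2)$ and $\varphi(x)\le2x\Pb(x)=2x\lambda/N$. Summing over at most $N^2/2$ pairs gives the bound $(8/e)\varepsilon\lambda^2$.

(b) The expectation $\E q_{j,\lambda}^2$ is the probability that two standard normal variables with correlation $1-\varepsilon$ both exceed $x$. Their sum then exceeds $2x$. Since $-(\log\Pb)'(y)\ge y$,
\[
\E q_{j,\lambda}^2\le\Pb\bigl(x\sqrt{2/(2-\varepsilon)}\bigr)\le\Pb(x)\exp(-\varepsilon x^2/4).
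\]

(c) The function $Nq_{j,\lambda}/\lambda$ is the density, relative to the law of $\zeta'$, of the conditional law of $\zeta'$ given $\ip{\theta_j}{\zeta}>x_\lambda$. Given $\ip{\theta_j}{\zeta}=y$, the component of $\zeta'$ along $\theta_j$ is $N(\sqrt{1-\varepsilon}\,y,\varepsilon)$, and the orthogonal component is an independent standard Gaussian. The densities for two values $y$ and $y'$ are therefore within $|y-y'|/\sqrt\varepsilon$ in $L^1$.

Let $V$ be uniform on $(0,1)$. Then $y=x_{\lambda V}$ and $y'=x_V$ are standard normal variables conditioned to exceed $x_\lambda$ and $u$, respectively. The inequality $-(\log\Pb)'(y)\ge y$ gives $|y-y'|\le|\log\lambda|/\min(x_\lambda,u)$. Thus $\E|Nq_{j,\lambda}/\lambda-Nq_{j,1}|$ is at most the bound in (c). Average over $j$.
\end{proof}

Because $\varepsilon\to0$ and $\varepsilon\log p\to\infty$, all three bounds tend to zero, uniformly for $\lambda$ in compact subsets of $(0,\infty)$. We also have $0\le e^{-S_\lambda}-\widetilde F_\lambda\le\sum_jq_{j,\lambda}^2$. It follows that
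\begin{equation}\label{eq:cox}
\E\bigl(e^{-\lambda S_1}-F_\lambda\bigr)_+\to0\qquad\text{for every }\lambda>0 .
\end{equation}
The sequence $S_1$ is tight, since $\E S_1=1$. The next lemma identifies its limits.

\begin{lemma}\label{lem:convex}
Every weak limit point $\Lambda$ of $S_1$ belongs to $\cL$.
\end{lemma}

\begin{proof}
Fatou's lemma gives $\E\Lambda\le1$. For $y\in\R^d$ and $x\in\R$, let
\[
H(y,x)=-\sum_{j\le N}\log\Phi\Bigl(\frac{x-\sqrt{1-\varepsilon}\ip{\theta_j}{y}}{\sqrt\varepsilon}\Bigr).
\]
This function is jointly convex because $\Phi$ is log-concave. In $x$ it decreases continuously and strictly from $\infty$ to $0$. Let $m(y)$ solve $H(y,m(y))=1$. The epigraph of $m$ is the convex set $\{H\le1\}$, so $\Delta=u\{m(\zeta')-u\}$ is a convex function of $\zeta'$.

Fix $t\in\R$ and let $\lambda=N\Pb(u+t/u)$, which tends to $e^{-t}$. By Lemma \ref{lem:three}(b) and (c),
\[
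H(\zeta',u+t/u)=-\sum_j\log(1-q_{j,\lambda})=e^{-t}S_1+o_P(1).
\]
The events $\{\Delta\le t\}$ and $\{H(\zeta',u+t/u)\le1\}$ coincide. Hence, for all $s,\delta>0$,
\[
P(e^\Delta\le s,\ S_1>s+\delta)\to0,\qquad P(e^\Delta>s,\ S_1<s-\delta)\to0 .
\]
Applying this on a finite grid of values $s$ and using tightness, we get $e^\Delta-S_1\to0$ in probability.

We now use a standard consequence of the inequality of \citet{ehrhard1983}: a real convex function of a standard Gaussian vector has the law of $f(Z)$ for some nondecreasing convex $f:\R\to\R$. See \citet[Sections 3 and 4]{gozlan2017}. So $e^\Delta$ has the law of $e^{f_p(Z)}$ with $f_p$ of this type.

Let $g(z)<\infty$ be the left-continuous quantile function of $\Lambda$ evaluated at $\Phi(z)$. Along the subsequence, $e^{f_p(z)}\to g(z)$ at the continuity points of $g$. Therefore
\[
g\{sz_1+(1-s)z_2\}\le g(z_1)^sg(z_2)^{1-s},\qquad 0<s<1,
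\]
first when the three points are continuity points and then, by left continuity, in general. If $g$ vanishes somewhere, this inequality forces $g\equiv0$. Otherwise $\log g$ is real, nondecreasing and convex.
\end{proof}

Pass to a subsequence along which $(p_M,p_T,S_1)$ converges weakly to $(U_M,U_T,\Lambda)$. Let $\chi\ge0$ be continuous on $[0,1]$. By Assumption \ref{as:stable} and \eqref{eq:cox},
\begin{align*}
\E\{1(B<\lambda)\chi(p_T)\}&=\E\{(1-F_\lambda)\chi(h(\zeta'))\}+o(1)\\
&\le\E\{(1-e^{-\lambda S_1})\chi(p_T)\}+o(1).
\end{align*}
Put $a=1-e^{-\lambda}$. By \eqref{eq:mills} and the portmanteau theorem for lower semicontinuous functions,
\[
\E\{1(U_M<a)\chi(U_T)\}\le\E[\{1-(1-a)^\Lambda\}\chi(U_T)],\qquad 0<a<1 .
\]
Taking limits from the right in $a$ replaces $U_M<a$ by $U_M\le a$. As $\chi$ is arbitrary, \eqref{eq:dom} follows. \qed

\subsection{Proof of Theorem \ref{thm:main} in Setting B}\label{app:data}

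Here $C$ denotes constants depending only on $K$, $c_0$ and the test functions below. Both statistics are invariant under a common shift of the data. Let $\widetilde W_i$ have coordinates $W_{ij}/\Sigma_{jj}^{1/2}$. We can write
\[
R:=\Bigl(\sqrt{\tfrac{n_1n_2}{n}}\,\frac{\overline X_j-\overline Y_j}{\Sigma_{jj}^{1/2}}\Bigr)_{j\le p}=\sum_ic_i\widetilde W_i,
\qquad
T=\sum_{i\ne k}A_{ik}\ip{W_i}{W_k}.
\]
In these formulas $\sum_ic_i^2=1$ and $|c_i|\le Cn^{-1/2}$. The matrix $A$ is symmetric with zero diagonal, and $|A_{ik}|\asymp n^{-2}$ for $i\ne k$. Also $\sigma_n^2=2\|A\|_F^2\tr(\Sigma^2)$. Let $p_M^\circ$ be \eqref{eq:pM} evaluated at $M^\circ=\|R\|_\infty^2$.

\medskip\noindent\emph{Step 1: Gaussian replacement.}
We show that the weak limit points of $(p_M^\circ,T/\sigma_n)$, along any subsequence, are unchanged when the $W_i$ are replaced by independent $N(0,\Sigma)$ vectors. We use Lindeberg's method with a smooth maximum, as in \citet{cck2013}. Let
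\[
m_\tau(s)=\tau^{-1}\log\sum_{j\le p}(e^{\tau s_j}+e^{-\tau s_j}),\qquad \tau=\omega(\log p)^{3/2},
\]
where $\omega\to\infty$ so slowly that $\omega^2b_n^3(\log p)^5=o(\sqrt n)$. With $u$ as in Appendix \ref{app:gauss},
\[
0\le u\{m_\tau(s)-\|s\|_\infty\}\le u\log(2p)/\tau\to0 .
\]
By \eqref{eq:mills}, it suffices to compare the expectations of $\Xi(R,T/\sigma_n)$, where
\[
\Xi(s,t)=\psi\bigl(u\{m_\tau(s)-u\}\bigr)\chi(t)
\]
and $\psi,\chi$ are smooth functions whose derivatives have compact support.

The $l$th derivative of $m_\tau$ in a direction $w$ is at most $C\tau^{l-1}\|w\|_\infty^l$ in absolute value, for $l\le3$. Since $\tau\ge u\ge1$ eventually, the third derivative of $\Xi$ in a direction $(w,y)$ is at most $C(u\tau^2\|w\|_\infty^3+|y|^3)$ in absolute value.

Replace the observations one at a time. At the $i$th step the pair $(R,T/\sigma_n)$ is affine in $W_i$, with increment
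\[
(w,y)=\bigl(c_i\widetilde W_i,\ \ip{W_i}{V_i}/\sigma_n\bigr),\qquad V_i=2\sum_{k\ne i}A_{ik}W_k .
\]
Each $W_k$ here is either original or Gaussian, and $V_i$ is independent of $W_i$. The Taylor terms of orders up to two have the same expectation for $W_i$ and its replacement. For both versions, $\E\|w\|_\infty^3\le Cb_n^3(\log p)^{3/2}n^{-3/2}$.

It remains to bound $\E|y|^3$. Expanding fourth powers shows that $V_i$ satisfies the moment equivalence of Assumption \ref{as:moment}(i), relative to its own covariance, with constant $K'=\max(K,3^{1/4})$. Minkowski's inequality in an eigenbasis of $\Sigma$ then gives
\[
\{\E(V_i^\top\Sigma V_i)^2\}^{1/2}\le K'^2\,\E V_i^\top\Sigma V_i=4K'^2\sum_kA_{ik}^2\tr(\Sigma^2)\le C\sigma_n^2/n .
\]
Thus $\E|y|^3\le K'^3\E(V_i^\top\Sigma V_i)^{3/2}/\sigma_n^3\le Cn^{-3/2}$. Summing over $i$, the total error is at most
\[
Cn^{-1/2}\{u\tau^2b_n^3(\log p)^{3/2}+1\}\le Cn^{-1/2}\omega^2b_n^3(\log p)^5\to0 .
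\]

\medskip\noindent\emph{Step 2: Studentization.}
Let $\overline W^{(1)}$ and $\overline W^{(2)}$ be the two group means of the $\widetilde W_i$. Then
\[
\widehat\gamma_j/\Sigma_{jj}\ge n^{-1}\sum_i\widetilde W_{ij}^2-\|\overline W^{(1)}\|_\infty^2-\|\overline W^{(2)}\|_\infty^2 .
\]
The variables $\widetilde W_{ij}^2$ are nonnegative, with mean one and second moment at most $K^4$. From $e^{-x}\le1-x+x^2/2$ for $x\ge0$ and Chernoff's method,
\[
P\Bigl(n^{-1}\sum_i\widetilde W_{ij}^2\le1-t\Bigr)\le\exp\{-nt^2/(2K^4)\}.
\]
Nemirovski's inequality \citep{dumbgen2010} bounds the expected squared maximum norm of a sum of independent centered vectors by $C\log p$ times the sum of their expected squared maximum norms. It gives $\E\|\overline W^{(k)}\|_\infty^2\le Cb_n^2(\log p)^2/n$. With a union bound over $j$ we obtain
\[
\min_j\widehat\gamma_j/\Sigma_{jj}\ge1-o_P(1/\log p).
\]
By Step 1 and a Gaussian union bound, $M^\circ=O_P(\log p)$. Hence $M\le M^\circ+o_P(1)$ and $p_M\ge p_M^\circ-o_P(1)$.

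\medskip\noindent\emph{Step 3: Conclusion.}
Pass to a subsequence along which $(p_M,p_M^\circ,T/\sigma_n)$ converges weakly to $(U_M,U_M^\circ,Q)$ and $h_n$ converges locally uniformly to some $h_\infty$. Then $U_M\ge U_M^\circ$ and $U_T=h_\infty(Q)$.

For Gaussian data, the coordinates of $R$ are unit-variance linear functions of a standard Gaussian vector, and $T$ is a polynomial of degree two in that vector. By Remark \ref{rem:kane}, the pair $(p_M^\circ,\Pb(T/\sigma_n))$ is an instance of Setting A. By Step 1, inequality \eqref{eq:dom} therefore holds for $(U_M^\circ,\Pb(Q))$. It persists when $U_M^\circ$ is replaced by the larger $U_M$, and when we condition on the function $h_\infty(Q)$ of $Q$. \qed

\medskip
We also record the fact used in Remark \ref{rem:pQ}. For Gaussian data, $T/\sigma_n$ has the law of $\sum_k\mu_k(Z_k^2-1)$ with independent standard normal $Z_k$. The $\mu_k$ are the eigenvalues of $A\otimes\Sigma/\sigma_n$, so $2\sum_k\mu_k^2=1$ and $\max_k|\mu_k|\le\|\Sigma\|_{\rm op}/\|\Sigma\|_F$. If this ratio tends to zero, $T/\sigma_n$ is asymptotically standard normal. Step 1 transfers the conclusion to the original data.

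\subsection{Proof of Proposition \ref{prop:example}}

Let $r=\lceil2(\log p)^2/v^2\rceil$ if $v>0$, and $r=\lceil(\log p)^3\rceil$ if $v=0$. Take $n_1=n_2$ with $(\log p)^{10}=o(n)$. Draw $a_1,\dots,a_p$ independently and uniformly from the unit sphere of $\R^r$, and let $\bar a$ be their mean.

Given these loadings, let each composition be proportional to $(\exp\ip{a_j}{\eta})_{j\le p}$, with an independent $\eta\sim N(0,I_r)$ for each observation. The centered log-ratios are $\ip{a_j-\bar a}{\eta}$. They are Gaussian and satisfy Assumption \ref{as:moment} with $b_n$ bounded.

Call the loadings \emph{good} if
\[
|\bar a|\le p^{-1/4},\qquad
\Bigl\|\frac rp\sum_ja_ja_j^\top-I_r\Bigr\|_F\le p^{-1/4},\qquad
\max_{i\ne j}|\ip{a_i}{a_j}|\le3\sqrt{\frac{\log p}{r}} .
\]
The first two quantities have second moments at most $1/p$ and $r^2/p$. Also $P(|\ip{a_1}{a_2}|>t)\le2e^{-rt^2/2}$. So the loadings are good with probability tending to one.

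For good loadings, $\Sigma_{jj}=1+O(p^{-1/4})$, the correlations tend to zero uniformly, and $\Sigma$ has exactly $r$ nonzero eigenvalues, all equal to $(p/r)\{1+O(p^{-1/4})\}$. In particular $\|\Sigma\|_{\rm op}/\|\Sigma\|_F\sim r^{-1/2}\to0$. We may use the estimator $\widehat\sigma_n$ of \citet{chen2010}, which is ratio-consistent in this case.

We first compute the limit law with the loadings random. Let $\zeta\sim N(0,I_r)$ be $\sqrt{n_1n_2/n}$ times the difference between the two group means of $\eta$. Each $n\widehat\gamma_j/\Sigma_{jj}$ is $\chi^2_{n-2}$, so $\max_j|\widehat\gamma_j/\Sigma_{jj}-1|=o_P(1/\log p)$. It follows that
\[
M=\max_j\ip{a_j}{\zeta}^2+o_P(1).
\]
Next, $T=|\overline X-\overline Y|^2-\tr(\widehat\Sigma_1)/n_1-\tr(\widehat\Sigma_2)/n_2$, where $\widehat\Sigma_k$ are the unbiased sample covariance matrices. Since $\tr(\widehat\Sigma_k)$ has variance $2\tr(\Sigma^2)/(n_k-1)$,
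\[
T/\widehat\sigma_n=Z_r+o_P(1),\qquad Z_r=(|\zeta|^2-r)/\sqrt{2r},
\]
and $Z_r$ converges weakly to $Z$.

Given $\zeta$, the variables $\ip{a_j}{\zeta}/|\zeta|$ are i.i.d. Their density is $k_r(1-t^2)^{(r-3)/2}$ on $(-1,1)$, with $k_r\sim\sqrt{r/(2\pi)}$. Fix $\lambda>0$, let $x=x_\lambda$ be as in Appendix \ref{app:gauss}, and put $s=x^2/|\zeta|^2$. Uniformly for $Z_r$ in a bounded set, $s\to0$ and $rs\sim x^2\to\infty$. Integration by parts gives
\[
P(|\ip{a_j}{\zeta}|>x\mid\zeta)\sim\frac{2(1-s)^{(r-1)/2}}{x\sqrt{2\pi}} .
\]
We have $x^2/\sqrt{2r}\to v$ and $rs^3\to0$, and so
\[
\frac{r-1}{2}\log(1-s)=-\frac{rs}{2}-\frac{rs^2}{4}+o(1)=-\frac{x^2}{2}+vZ_r-\frac{v^2}{2}+o(1).
\]
Therefore $pP(|\ip{a_j}{\zeta}|>x\mid\zeta)=\lambda\exp(vZ_r-v^2/2)+o(1)$. By conditional independence and \eqref{eq:mills}, $(p_M,p_Q)$ converges weakly to $(1-e^{-\cE/\Lambda_v},\Pb(Z))$.

The portmanteau theorem now gives the asserted lower bound for the probability of $O$ averaged over the loadings. The same bound holds for the average over good loadings. For each large $p$, choose good loadings whose probability of $O$ is at least this average. \qed

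\subsection{Proof of Theorem \ref{thm:joint}}

We begin with two lemmas, which are also used for Theorem \ref{thm:size}.

\begin{lemma}\label{lem:reduce}
Assume Setting A or B and \eqref{eq:valid}. Let $\mathcal R\subset[0,1]^2$ be closed, and suppose that decreasing either coordinate of a point of $\mathcal R$ keeps it in $\mathcal R$. Then there are $\Lambda\in\cL$, a uniform variable $U$, and a standard exponential variable $\cE$ independent of $(\Lambda,U)$, such that
\[
\limsup P\{(p_M,p_T)\in\mathcal R\}\le P\{(1-e^{-\cE/\Lambda},U)\in\mathcal R\}.
\]
We use the convention $\cE/0=\infty$.
\end{lemma}

\begin{proof}
Take a subsequence that attains the upper limit and converges weakly to $(U_M,U_T)$. As $\mathcal R$ is closed, the upper limit is at most $P\{(U_M,U_T)\in\mathcal R\}$. Let $\Lambda$ be given by Theorem \ref{thm:main}, and take $\cE$ independent of $(\Lambda,U_T)$. Inequality \eqref{eq:dom} says that, given $U_T$, the variable $U_M$ is stochastically at least $1-e^{-\cE/\Lambda}$. So we may replace $U_M$ by the latter. By \eqref{eq:valid}, $P(U_T\le s)\le s$ for all $s$. The randomized probability integral transform of $U_T$ is then a uniform variable $U\le U_T$, and we may replace $U_T$ by $U$.
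\end{proof}

The first part of the next lemma is due to \citet{gozlan2017}. We include its short proof.

\begin{lemma}\label{lem:extremal}
Let $f:\R\to\R$ be nondecreasing and convex, with $\E e^{f(Z)}\le1$.
\begin{itemize}
\item[(a)] $f(z)\le z^2/2$ for all $z$.
\item[(b)] Let $\psi$ be bounded, differentiable, nondecreasing and concave on $[0,\infty)$, and let $z_0\in\R$. There is $v\ge0$ such that
\[
\int_{z_0}^\infty\psi(e^{f(z)})\varphi(z)\,dz\le\int_{z_0}^\infty\psi(e^{vz-v^2/2})\varphi(z)\,dz .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $b$ is a subgradient of $f$ at $z$, then
\[
1\ge\E e^{f(z)+b(Z-z)}=e^{f(z)-bz+b^2/2}\ge e^{f(z)-z^2/2}.
\]

(b) Let $\ell_b(z)=f(z_0)+b(z-z_0)$, and let $b_0\ge0$ be a subgradient of $f$ at $z_0$. Then $\ell_{b_0}\le f$. The integral $\int_{z_0}^\infty e^{\ell_b}\varphi$ increases continuously to infinity with $b$. Hence there is $v\ge b_0$ such that $\ell=\ell_v$ satisfies
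\begin{equation}\label{eq:samemass}
\int_{z_0}^\infty e^{\ell}\varphi=\int_{z_0}^\infty e^{f}\varphi .
\end{equation}
To the left of $z_0$ we have $\ell\le\ell_{b_0}\le f$. Thus $\E e^{\ell(Z)}\le1$, which means that $\ell(z)\le vz-v^2/2$ for all $z$.

The function $f-\ell$ is convex and vanishes at $z_0$. Together with \eqref{eq:samemass}, this yields a point $z_1\in[z_0,\infty)$ such that $f\le\ell$ on $[z_0,z_1]$ and $f\ge\ell$ on $[z_1,\infty)$. Since $\psi'(e^{\ell(z)})$ is nonincreasing in $z$, concavity gives, on $[z_0,\infty)$,
\[
\psi(e^f)-\psi(e^\ell)\le\psi'(e^\ell)(e^f-e^\ell)\le\psi'(e^{\ell(z_1)})(e^f-e^\ell).
\]
The right side integrates to zero against $\varphi$, by \eqref{eq:samemass}. Finally $\psi(e^{\ell(z)})\le\psi(e^{vz-v^2/2})$.
\end{proof}

Apply Lemma \ref{lem:reduce} to $\mathcal R=[0,\alpha]\times[0,\beta]$. The resulting bound is $\E\{\psi(\Lambda)1(U\le\beta)\}$ with $\psi(s)=1-(1-\alpha)^s$. It vanishes if $\Lambda=0$. Otherwise $\Lambda$ has the law of $e^{f(Z)}$. Among events of probability $\beta$, the one on which $\Lambda$ is largest gives the greatest expectation. So the bound is at most $\int_{z_\beta}^\infty\psi(e^f)\varphi$, and Lemma \ref{lem:extremal}(b) bounds this by $J(\alpha,\beta)$.

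The maximum in \eqref{eq:J} is attained, because the integral is continuous in $v$ and tends to zero as $v\to\infty$. Proposition \ref{prop:example}, with a maximizing $v$ and $O=[0,\alpha)\times[0,\beta)$, gives the matching lower bound.

It remains to prove \eqref{eq:Jasym}. Let $L=\log(1/\alpha)$, $\lambda=-\log(1-\alpha)\sim\alpha$ and $t_1=\sqrt{2\log(1/\lambda)}$. Mills' ratio gives $t_1^2-z_\alpha^2=\log L+O(1)$, and hence
\[
t_1-z_\alpha\sim\frac{\log L}{2\sqrt{2L}} .
\]
Since $vz-v^2/2\le z^2/2$, the integrand in \eqref{eq:J} is at most $\min\{\varphi(z),\lambda/\sqrt{2\pi}\}$. Therefore
\[
J(\alpha,\alpha)\le\frac{\lambda(t_1-z_\alpha)}{\sqrt{2\pi}}+\Pb(t_1)=\{1+o(1)\}\frac{\alpha\log L}{4\sqrt{\pi L}},
\]
because $\Pb(t_1)=O(\alpha/\sqrt L)$. For the lower bound, take $v=z_\alpha$ and $t_2=(t_1^2-\sqrt{\log L})^{1/2}$. Uniformly on $[z_\alpha,t_2]$,
\[
\lambda e^{vz-v^2/2}=\{1+o(1)\}\lambda e^{z^2/2}=o(1).
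\]
So the integrand is $\{1+o(1)\}\lambda/\sqrt{2\pi}$ on this interval, whose length is asymptotic to $t_1-z_\alpha$. \qed

\subsection{Proof of Theorem \ref{thm:size}}

In this subsection $C$ and $c$ denote absolute constants that may change from line to line.

\begin{lemma}\label{lem:product}
Let $\Lambda\in\cL$, and let $V$ be any real random variable on the same space with $P(0<V\le y)\le y$ for all $y>0$. For $0<\kappa\le1/e$,
\[
\E\{\min(1,\kappa\Lambda/V)\,1(V>0)\}\le C\sqrt\kappa\,\{\log(1/\kappa)\}^{-1/4}.
\]
\end{lemma}

\begin{proof}
Let $k=\log(1/\kappa)\ge1$ and $s=\sqrt\kappa\,k^{1/4}$, so that $\log(1/s)\ge k/4$. The inequality $xy\le x^2+y^2$ gives, for $V>0$,
\[
\min(1,\kappa\Lambda/V)\le\min(1,s^2\Lambda^2)+\min\{1,\kappa^2/(sV)^2\}.
\]
The second term contributes at most
\[
\int_0^\infty\min\{1,\kappa^2/(sy)^2\}\,dy=2\kappa/s=2\sqrt\kappa\,k^{-1/4}.
\]
For the first term we may suppose that $\Lambda$ has the law of $e^{f(Z)}$. By Lemma \ref{lem:extremal}(a) and monotonicity, $f(z)\le z^2/2$ for $z\ge0$ and $f(z)\le0$ for $z\le0$. Put $t=\sqrt{2\log(1/s)}$. Then
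\[
\E\min(1,s^2\Lambda^2)\le s^2+s^2\int_0^te^{z^2/2}\,dz+\Pb(t)\le s^2+\frac{2s}{t}+\frac st\le\frac{Cs}{t},
\]
where we used $z^2\le tz$ inside the integral. Finally $s/t\le C\sqrt\kappa\,k^{-1/4}$.
\end{proof}

\noindent\emph{Part (i).}
We have $\cot(\pi x)\le1/(\pi x)$ on $(0,1)$, and $\pi\cot(\pi\alpha)\ge1/\alpha-2$ for $\alpha\le1/2$. So the Cauchy and harmonic mean rejection regions both lie in the closed set
\[
\mathcal R=\{(x,y):w_1/x+w_2/y\ge1/\alpha-2\},
\]
with $1/0=\infty$. Apply Lemma \ref{lem:reduce} and the inequality $1/(1-e^{-x})\le1+1/x$. The limiting rejection probability is at most
\[
P\Bigl(\frac{b\Lambda}{\cE}+\frac aU\ge1\Bigr),\qquad
a=w_2\widetilde\alpha,\quad b=w_1\widetilde\alpha,\quad\widetilde\alpha=\frac{\alpha}{1-3\alpha}.
\]
On $\{U>a\}$ this event is $\{\cE\le b\Lambda+ab\Lambda/(U-a)\}$. We have $P(\cE\le x)\le\min(1,x)$, $\E\Lambda\le1$ and $ab\le\widetilde\alpha^2/4$. The probability is therefore at most
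\[
a+b+\E\Bigl[\min\Bigl\{1,\frac{\widetilde\alpha^2\Lambda}{4(U-a)}\Bigr\}1(U>a)\Bigr]
\le\widetilde\alpha+C\widetilde\alpha\,\{\log(4/\widetilde\alpha^2)\}^{-1/4},
\]
by Lemma \ref{lem:product}. For $\alpha\le1/4$ we have $\widetilde\alpha\le\alpha(1+12\alpha)$ and $\log(4/\widetilde\alpha^2)\ge L$. This proves (i).

\medskip\noindent\emph{Part (ii).}
Fisher's test rejects when $p_Mp_T\le\kappa$, where $\kappa\in(0,1)$ solves $\kappa\{1+\log(1/\kappa)\}=\alpha$. For $\alpha\le1/4$ we have $\kappa<0.1$, $\kappa\asymp\alpha/L$ and $\log(1/\kappa)\asymp L$. Since $1-e^{-x}\ge\min(1,x)/2$, Lemmas \ref{lem:reduce} and \ref{lem:product} bound the limiting size by
\[
P(U\le2\kappa)+P(\cE\le2\kappa\Lambda/U)\le2\kappa+C\sqrt\kappa\,L^{-1/4}\le C\sqrt\alpha\,L^{-3/4}.
\]

For the lower bound, let $v$ solve $e^{-v^2}/v=\kappa$. Then $v\ge1$ and $v\asymp\sqrt L$. On the event $\{Z>v,\ \cE<1\}$,
\[
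(1-e^{-\cE/\Lambda_v})\,\Pb(Z)<e^{-v^2/2}\cdot\frac{e^{-v^2/2}}{v}=\kappa .
\]
This event has probability
\[
(1-e^{-1})\Pb(v)\ge c\,\frac{e^{-v^2/2}}{v}=c\sqrt{\kappa/v}\ge c\sqrt\alpha\,L^{-3/4}.
\]
Proposition \ref{prop:example} with $O=\{(x,y):xy<\kappa\}$ completes the proof. \qed

\end{document}
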